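\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bv}{\mathbf v}
\newcommand{\vre}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\BL}{\mathrm{BL}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Pointwise equidistribution with the exact error rate]
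{Pointwise equidistribution with the exact error rate and under optimal
growth conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g_t$ be a weighted diagonal flow on $\SL_d(\R)/\SL_d(\Z)$ and $U$ the
associated group of block unipotent matrices. Kleinbock, Shi and Weiss proved
that almost every point of every $U$-orbit equidistributes, with error
$o(T^{-1/2}\log^{3/2+\vre}T)$ for smooth compactly supported functions. We
determine the exact size of the error: it obeys the law of the iterated
logarithm, for all weights, and also for discontinuous and unbounded functions
with a square integrable majorant. If the majorant is in $L^p$, $p>2$, the
ergodic integrals follow a Brownian motion up to $o(T^{1/p})$, which is best
possible. An integrable majorant suffices for equidistribution itself. As an
application we find the exact error term in the weighted count of Diophantine
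approximations for $d\ge3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $m,n$ be positive integers and $d=m+n$. Put $G=\SL_d(\R)$, and view
$X=G/\SL_d(\Z)$ as the set of lattices of covolume one in $\R^d$. We write
$\mu$ for its invariant probability measure and $\mu(\varphi)=\int\varphi\dd\mu$.
Choose weights $\ba\in\R^m_{>0}$ and $\bb\in\R^n_{>0}$, each with coordinate
sum $1$. For $t\in\R$ and $\vartheta$ in the space $M$ of real $m\times n$
matrices let
\[
g_t=\mathrm{diag}(e^{a_1t},\dots,e^{a_mt},e^{-b_1t},\dots,e^{-b_nt}),\qquad
u(\vartheta)=\begin{pmatrix}1_m&\vartheta\\0&1_n\end{pmatrix}.
\]
Given $\Lambda\in X$ and a function $\varphi$ on $X$, we study
\[
S_T(\varphi):=\int_0^T\varphi\big(g_tu(\vartheta)\Lambda\big)\dd t-T\mu(\varphi)
\]
for Lebesgue almost every $\vartheta$. The orbit $u(M)\Lambda$ is $\mu$-null,
and for unequal weights it has positive codimension in its unstable leaf. So
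results on $\mu$-typical points do not apply to it.

Kleinbock, Shi and Weiss \cite[Theorem 1.1]{KSW} showed that for
$\varphi\in C_c^\infty(X)$, every $\Lambda$ and almost every $\vartheta$,
\[
S_T(\varphi)=o\big(T^{1/2}\log^{3/2+\vre}T\big).
\]
Shi \cite{Sh1} obtained this bound on more general spaces. Recently Kim and
Mor \cite{KiM} lowered it to $O(\sqrt{T\log T})$ for full unstable
horospheres, which in our setting means equal weights. For unbounded
functions the natural measure of growth is $\alpha(x)$, the maximal reciprocal
covolume of a nonzero subgroup of the lattice $x$. The estimate
$S_T(\varphi)=o(T)$ for almost everywhere continuous $\varphi=O(\alpha)$ was
proved in \cite[Theorem 1.3]{KSW} for $\Lambda=\Z^d$, and by Alam and Ghosh
\cite{AG} for all $\Lambda$. Central limit theorems are also known
\cite{DFV,BG,Sh2}, as is a functional version for inhomogeneous approximation
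\cite{Li}. They concern convergence in distribution, and do not determine the
almost sure size of $S_T$.

\smallskip
Give $X$ the metric coming from a right invariant Riemannian metric on $G$. A
\emph{height} is a function $\Phi:X\to[1,\infty)$ whose logarithm is
Lipschitz. Examples are the constants and, for $s>0$ and large $C$, the
functions $C\alpha^s\log^t(e\alpha)$. One has $\mu(\alpha>y)\asymp y^{-d}$
for large $y$. Let $\osc_\eta\varphi(x)$ be the oscillation of $\varphi$ on the
open ball of radius $\eta$ about $x$. We call a Borel function $\varphi$
\emph{H\"older on average} if for some $C,\gamma>0$
\begin{equation}\label{holder}
\mu(\osc_\eta\varphi)\le C\eta^\gamma\qquad(0<\eta\le1).
\end{equation}
This holds for bounded H\"older functions, for integrable heights, and for
the Siegel transforms considered in \S\ref{sec:count}. Our first result gives
the exact error rate.

\begin{thm}\label{thm:lil}
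Let $\varphi$ be H\"older on average, with $|\varphi|\le\Phi$ for some height
$\Phi\in L^2(\mu)$. Then the integral
$\sigma(\varphi)^2:=\int_\R\Cov_\mu(\varphi,\varphi\circ g_t)\dd t$ converges
absolutely. For every $\Lambda\in X$, almost every $\vartheta\in M$ and both
choices of sign,
\[
\limsup_{T\to\infty}\frac{\pm S_T(\varphi)}{\sqrt{2T\log\log T}}=\sigma(\varphi).
\]
\end{thm}

Thus ergodic averages converge at the rate $O(\sqrt{\log\log T/T})$, and no
faster when $\sigma(\varphi)>0$. For criteria of positivity see \cite{Sh2} and
\S\ref{sec:count}.

\smallskip
The second result identifies the error term itself. A \emph{gauge of exponent
$p$} is a continuous increasing function $\rho:[1,\infty)\to[1,\infty)$ such
that $\rho(sT)/\rho(T)\to s^{1/p}$ as $T\to\infty$, for each $s>0$. Consider
the condition
\begin{equation}\label{sum}
\sum_{k\ge1}\mu\big(\Phi>\rho(k)\big)<\infty .
\end{equation}
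For $\rho(T)=T^{1/p}$ it says that $\Phi\in L^p(\mu)$. From now on $\vartheta$
is uniformly distributed in $[0,1)^{mn}$. The other unit cubes are reached by
changing $\Lambda$.

\begin{thm}\label{thm:strong}
Let $\Lambda\in X$, let $\Phi$ be an integrable height and $\rho$ a gauge of
exponent $p>1$. Let $\varphi$ be H\"older on average with $|\varphi|\le\Phi$.
\begin{itemize}
\item[\rm(i)] If $p>2$ and \eqref{sum} holds, then on an extension of the
probability space there is a standard Brownian motion $W$ with
\[
S_T(\varphi)=\sigma(\varphi)W(T)+o\big(\rho(T)\big)\quad\text{almost surely.}
\]
\item[\rm(ii)] If $p<2$ and \eqref{sum} holds, then $S_T(\varphi)=o(\rho(T))$
almost surely.
\item[\rm(iii)] If \eqref{sum} fails, then for every $s\ge0$ and every
Brownian motion $W$, almost surely
$\limsup_{T\to\infty}|S_T(\Phi)-sW(T)|/\rho(T)=\infty$.
\end{itemize}
\end{thm}

These are the rates of Koml\'os--Major--Tusn\'ady \cite{KMT} and of
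Marcinkiewicz--Zygmund for independent variables, under the same moment
conditions. By (iii) with $\rho(T)=\sqrt{T\log (eT)}$, Theorem \ref{thm:lil}
fails for $\alpha^{d/2}$, although it applies to $\alpha^{d/2}/\log(e\alpha)$.
For bounded $\varphi$ we get the error $o(T^\vre)$ for each $\vre>0$. We do
not prove the bound $O(\log T)$ that the independent case suggests there.

The endpoint $p=1$ requires less regularity.

\begin{thm}\label{thm:generic}
Let $\Phi$ be an integrable height and $\Lambda\in X$. For almost every
$\vartheta$, one has $S_T(\varphi)=o(T)$ simultaneously for all Borel
functions $\varphi=O(\Phi)$ that are continuous $\mu$-almost everywhere.
\end{thm}

The admissible growth thus rises from $\alpha$ to, for instance,
$\alpha^d/\log^{1+\vre}(e\alpha)$. This cannot be pushed to $\vre=0$, where
integrability is lost.

\smallskip
We turn to Diophantine approximation, in the notation of \cite{KSW}. Let
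$\|\bx\|_\ba=\max_i|x_i|^{1/a_i}$, and let $\pi_\ba(\bx)$ be the point where the
curve $(e^{a_it}x_i)_i$ meets the Euclidean unit sphere. Define $\|\by\|_\bb$
and $\pi_\bb$ likewise. Fix $c>0$ and Borel sets $A\subset\mathbb S^{m-1}$,
$B\subset\mathbb S^{n-1}$ of positive measure. Assume that the
$\eta$-neighborhoods of $\partial A$ and $\partial B$ have measure
$O(\eta^\gamma)$ for some $\gamma>0$. Put
\begin{gather*}
E=\{(\bx,\by):0<\|\bx\|_\ba\|\by\|_\bb<c,\ \pi_\ba(\bx)\in A,\ \pi_\bb(\by)\in B\},\\
E_T=\{(\bx,\by)\in E:1\le\|\by\|_\bb<e^T\},\qquad
\cN(T)=\sharp\big(E_T\cap u(\vartheta)\Lambda\big).
\end{gather*}
For $\Lambda=\Z^d$ and almost every $\vartheta$, $\cN(T)$ counts the integer
solutions of $\|\vartheta\mathbf q-\mathbf p\|_\ba<c/\|\mathbf q\|_\bb$,
$1\le\|\mathbf q\|_\bb<e^T$, with prescribed directions. By
\cite[Theorem 1.4]{KSW} it is asymptotic to the volume $|E_T|$. For the count
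without prescribed directions, Schmidt \cite{Sc} had obtained an error
$T^{1/2}$ times a power of $\log T$.

\begin{thm}\label{thm:count}
Let $d\ge3$. There is $\sigma>0$ such that for every $\Lambda\in X$, almost
surely
\[
\limsup_{T\to\infty}\frac{\pm(\cN(T)-|E_T|)}{\sqrt{2T\log\log T}}=\sigma .
\]
If $\rho$ is a gauge of exponent $d$ with $\sum_k\rho(k)^{-d}<\infty$, then
there is a Brownian motion $W$ with
$\cN(T)=|E_T|+\sigma W(T)+o(\rho(T))$ almost surely.

When $A$ and $B$ are the full spheres,
$\sigma^2=2^{d+1}c\,\big(2\zeta(d-1)/\zeta(d)-1\big)$. In this case, if
$\sum_k\rho(k)^{-d}=\infty$, there is no such approximation even with error
$O(\rho(T))$.
\end{thm}

So the error of the Brownian approximation is $o((T\log^{1+\vre}T)^{1/d})$, and
$\vre=0$ is impossible. For $d=2$ the law of the iterated logarithm is false
for the full count, see \S\ref{sec:count}.

\smallskip
Our dynamical inputs are the spectral gap of $X$ and effective
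equidistribution \cite{KM12,KMi}. Martingales were used for related purposes
in \cite{DFV,KiM}, and Lemma \ref{lem:cum} is a conditional form of the
cumulant clustering in \cite{BG}. The main work is Theorem
\ref{thm:strong}(i). The proofs of this rate for dependent sequences in
\cite{BLW,CDKM} use a representation by independent innovations or a Young
tower, and we have neither. Instead we run Lindeberg's replacement argument,
with correctors as in the perturbed test function method. It compares the
block sums with a model that has the same cumulants and the same large values.
Smoothing by Gaussian noise, in the manner of Yurinskii, turns the comparison
into a coupling. The particular noise is borrowed from the binary tree
mechanism of differential privacy \cite{DNPR,CSS}; see \cite{BK} for a related
use of Haar coordinates. Sakhanenko's theorem \cite{Sa} then applies to the
model.

\smallskip
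The equidistribution estimates are collected in \S\ref{sec:cond}. In
\S\ref{sec:unbdd} we prove Theorem \ref{thm:generic} and parts (ii) and (iii)
of Theorem \ref{thm:strong}. Part (i) occupies \S\ref{sec:brown}. Theorems
\ref{thm:lil} and \ref{thm:count} are proved in \S\ref{sec:lil} and
\S\ref{sec:count}.

\section{Conditional equidistribution}\label{sec:cond}

We write $\|f\|_s$ for the norm of $L^s(\mu)$, and $\|f\|_\BL$ for
$\sup|f|$ plus the Lipschitz constant of $f$. Then
$\|f\circ g_t\|_\BL\le e^{O(|t|)}\|f\|_\BL$. The letter $\delta$ is a positive
constant which may decrease from line to line. We choose the metric so that
$K=\mathrm{SO}(d)$ acts by isometries.

Two standard facts will be used. First, if $\lambda_1(x)$ is the length of a
shortest nonzero vector of $x$, then for large $y$
\begin{equation}\label{tail}
\mu(\alpha>y)\asymp\mu(\lambda_1^{-1}>y)\asymp y^{-d}.
\end{equation}
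The lower bounds follow from \cite[Proposition 7.1]{KM99}. The upper bounds
follow from the mean value formula for primitive subgroups of a given rank,
see \cite{SW}. Second, by the spectral gap (\cite{CHH}, \cite[\S3]{KM99}), all
$K$-invariant $f,h\in L^2(\mu)$ satisfy
\begin{equation}\label{gap}
|\Cov_\mu(f,h\circ g_t)|\ll e^{-\delta|t|}\|f\|_2\|h\|_2 .
\end{equation}
No smoothness is needed in \eqref{gap}.

\begin{prop}\label{prop:equi}
Let $\Pi=\prod_{i,j}[0,c_{ij})$ with $1/2\le c_{ij}\le1$. Uniformly in $\Pi$,
$y\in X$, $t\ge0$ and $f$,
\[
\Big|\frac1{|\Pi|}\int_\Pi f\big(g_tu(\vartheta)y\big)\dd\vartheta-\mu(f)\Big|
\ll\alpha(y)e^{-\delta t}\|f\|_\BL .
\]
\end{prop}

\begin{proof}
Kleinbock and Mirzadeh \cite{KMi}, refining \cite{KM12}, proved that $u(M)$
has their property (EEP). It gives constants $C,l,\delta$ such that
\[
\Big|\int_Mh(\vartheta)f\big(g_tu(\vartheta)y\big)\dd\vartheta-\mu(f)\int_Mh\Big|
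\ll\|h\|_{C^l}\|f\|_{C^l}e^{-\delta t}.
\]
Here $h$ is smooth and supported in the unit ball, $f$ is smooth with bounded
derivatives, and $t\ge C+C\log(1/r_0(y))$, where $r_0(y)$ is the injectivity
radius. By \cite[Proposition 3.5]{KM12}, $r_0(y)\gg\alpha(y)^{-d}$. Mollify $f$
and $\one_\Pi$ at scale $e^{-\vre t}$ with $\vre$ small, and use a fixed
partition of unity on $M$. This gives the claim with $\alpha(y)^{C'}$ in place
of $\alpha(y)$, for some $C'\ge1$; for the excluded $t$ that bound is trivial.
Since the left side is also at most $2\|f\|_\BL$, we may replace the factor
$\alpha(y)^{C'}e^{-\delta t}$ by its $C'$-th root.
\end{proof}

Fix $\Lambda$, on which constants may now depend, and put
$x_t=g_tu(\vartheta)\Lambda$. Let $\cF_s$ be generated by the partition of
$[0,1)^{mn}$ into dyadic boxes with sides $2^{-\lceil(a_i+b_j)s/\log2\rceil}$.
These finite $\sigma$-algebras increase with $s$.

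We may also take $\Lambda$ random with law $\mu$, independent of $\vartheta$,
and include it in every $\cF_s$. Then $(x_t)$ has the law of the
\emph{stationary process} $(g_tx)$, $x\sim\mu$. Since $\alpha$ is integrable,
the proofs in this section apply to that process as well.

\begin{lem}\label{lem:cond}
For $s,t\ge0$,
\begin{gather}
\big|f(x_s)-\E[f(x_s)\mid\cF_{s+t}]\big|\ll e^{-\delta t}\|f\|_\BL,\label{past}\\
\E\sup_{\|f\|_\BL\le1}\big|\E[f(x_{s+t})\mid\cF_s]-\mu(f)\big|
\ll e^{-\delta t}+e^{-\delta s}.\label{future}
\end{gather}
\end{lem}

\begin{proof}
Conjugation by $g_s$ multiplies the $(i,j)$ entry of $\vartheta$ by
$e^{(a_i+b_j)s}$. Hence $x_s$ varies by $O(e^{-\delta t})$ on an atom of
$\cF_{s+t}$, which is \eqref{past}. On an atom of $\cF_s$ we have
$x_s=u(\vartheta')y$, with $y$ fixed and $\vartheta'$ uniform in a box $\Pi$ as
above. So the supremum in \eqref{future} is $O(h(x_s))$, where
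$h=\min(1,e^{-\delta t}\alpha)$. As $\|h\|_\BL\ll1$, Proposition
\ref{prop:equi} gives $\E h(x_s)\ll e^{-\delta t}\mu(\alpha)+e^{-\delta s}$.
\end{proof}

\begin{lem}\label{lem:cov}
If $\|f\|_\BL,\|h\|_\BL\le1$ and $0\le s\le t$, then
$|\Cov_\mu(f,h\circ g_t)|\ll e^{-\delta t}$ and
\[
\Cov\big(f(x_s),h(x_t)\big)=\Cov_\mu(f,h\circ g_{t-s})+O(e^{-\delta t}).
\]
\end{lem}

\begin{proof}
Conditioning on $\cF_{(s+t)/2}$ and using Lemma \ref{lem:cond}, we get
$|\Cov(f(x_s),h(x_t))|\ll e^{-\delta(t-s)}$. For the stationary process this is
the first claim. It also gives the second when $t-s\ge\vre t$. If
$t-s<\vre t$ and $\vre$ is small, apply Proposition \ref{prop:equi} at time $s$
to $f\cdot(h\circ g_{t-s})$ and to its two factors.
\end{proof}

From here on $N$ runs over large powers of $2$, and all sums over $N$ are over
such values. At scale $N$ we consider times in $[N/2,3N]$, and put
\[
w=\lceil\log^2N\rceil .
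\]
A function $f$, depending on $N$, is \emph{tame} if $\|f\|_\BL\le N^{O(1)}$. A
number or random variable is \emph{negligible} if its $L^1$ norm is
$O(N^{-C})$ for every $C$, uniformly in the indices involved. Products and sums
of $N^{O(1)}$-bounded variables preserve negligible errors, as long as there
are $O(1)$ factors and $N^{O(1)}$ summands.

\begin{lem}\label{lem:mom}
Let $\Psi\ge0$ be tame and $K$-invariant, and let $s\ge2$ be an integer. Up to
negligible terms, for $k_1\le\dots\le k_s$ and for any set $I$ of $\ell$
consecutive integer times,
\begin{align}
\E\prod_{i=1}^s\Psi(x_{k_i})&\ll e^{-\delta(k_s-k_1)/s}\|\Psi\|_s^s
+\|\Psi\|_{s/2}^2\|\Psi\|_s^{s-2},\label{prod}\\
\E\Big(\sum_{k\in I}\Psi(x_k)\Big)^s&\ll\ell\|\Psi\|_s^s
+\ell^s\|\Psi\|_{s/2}^2\|\Psi\|_s^{s-2}.\label{block}
\end{align}
For the stationary process these hold for all $K$-invariant
$0\le\Psi\in L^s(\mu)$.
\end{lem}

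\begin{proof}
By H\"older's inequality and Proposition \ref{prop:equi}, the left side of
\eqref{prod} is at most
$\big(\E\,\Psi^{s/2}(x_{k_1})\Psi^{s/2}(x_{k_s})\big)^{2/s}\|\Psi\|_s^{s-2}$,
up to a negligible term. Now apply Lemma \ref{lem:cov} and \eqref{gap} to
$\Psi^{s/2}$. In the stationary case only \eqref{gap} is needed. Summing
\eqref{prod} over $I^s$ gives \eqref{block}.
\end{proof}

Fix an integer $r\ge2$. Let $\ell$ be a power of $2$ with
$w^{r+2}\le\ell\le\sqrt N$, and $J=N/\ell$. For a tame $f$ with $\mu(f)=0$ put
\begin{gather*}
I_j=\Z\cap[N+(j-1)\ell,\,N+j\ell),\qquad \cH_j=\cF_{N+j\ell+w},\\
Y_j=\E\Big[\sum_{k\in I_j}f(x_k)\Bigm|\cH_j\Big].
\end{gather*}
By \eqref{past}, $Y_j$ differs from the sum itself by a uniformly negligible
amount, and we interchange the two in estimates. Let $Y_1^*,Y_2^*$ be the sums
of $f$ over two adjacent blocks of length $\ell$ of the stationary process. Put
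\[
\cK(s,t)=\log\E e^{sY_1^*+tY_2^*},\qquad\kappa(s)=\cK(s,0)=\cK(0,s).
\]
All generating functions are treated as formal power series truncated after
total degree $r$. The sign $\equiv$ means that corresponding coefficients
differ by negligible amounts.

\begin{lem}\label{lem:cum}
For $0\le j\le J$,
\begin{equation}\label{cum}
\E[e^{sY_j+tY_{j+1}}\mid\cH_{j-1}]\equiv
\E[e^{sY_j}\mid\cH_{j-1}]\,e^{\cK(s,t)-\kappa(s)} .
\end{equation}
Moreover, the coefficients of $\cK$ of degree $i$ are
$O(\ell w^{r^2}\|f\|_r^i)$, up to negligible terms.
\end{lem}

\begin{proof}
Take $k_1\le\dots\le k_e$ in $I_j\cup I_{j+1}$, with $e\le r$. Consider the joint
cumulant of $f(x_{k_1}),\dots,f(x_{k_e})$ conditional on $\cH_{j-1}$. Put
$d_i=k_e-k_i$ and $w_1=2(w+1)^r$.

Suppose first that $d_1>w_1$. Then $k_{i+1}-k_i\ge w(2+d_{i+1})$ for some $i$,
since otherwise $d_i+2<(w+1)(d_{i+1}+2)$ for all $i$. Condition further on
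$\cF_{k_i+w}\supset\cH_{j-1}$. The first $i$ variables are measurable for it
up to negligible errors. Any product of the others is a function of
$x_{k_{i+1}}$ of norm $N^{O(1)}e^{O(d_{i+1})}$. By \eqref{future}, its
conditional expectation differs from its $\mu$-mean in $L^1$ by at most
\[
N^{O(1)}e^{O(d_{i+1})}\big(e^{-\delta w(1+d_{i+1})}+e^{-\delta N}\big),
\]
which is negligible. Thus all mixed moments of the two groups factor, up to
negligible errors, and the cumulant is negligible. The same argument applies
to the unconditional cumulant of the stationary process. This proves the bound
on $\cK$, because only $O(\ell w_1^{e-1})$ tuples remain.

Suppose next that $d_1\le w_1$ and $k_e\in I_{j+1}$. Then $k_1$ exceeds the time
of $\cH_{j-1}$ by at least $\ell/2$. Every product of our variables is a
function of $x_{k_1}$ of norm $N^{O(1)}e^{O(w_1)}$. By \eqref{future} the
conditional moments, and hence the cumulant, agree with the stationary ones up
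to negligible errors.

By multilinearity, every conditional cumulant of $(Y_j,Y_{j+1})$ that involves
$Y_{j+1}$ is negligibly close to the stationary one. Exponentiating gives
\eqref{cum}.
\end{proof}

\section{Equidistribution with respect to unbounded functions}\label{sec:unbdd}

A height $\Phi$ is comparable to the height $\sup_{k\in K}\Phi(kx)$, so we
assume that heights are $K$-invariant. Put $\Phi_y=\min(\Phi,y)$.

\begin{lem}\label{lem:gauge}
Let $\rho$ be a gauge of exponent $p\ge1$. Condition \eqref{sum} is unchanged
when $\Phi$ is multiplied by a constant. If it holds, then:
\begin{itemize}
\item[\rm(a)] $\Phi(x_k)=o(\rho(k))$ almost surely, and
$\mu(\Phi>y)\le y^{-p+o(1)}$;
\item[\rm(b)] $\sum_NN\rho(N)^{-q}\|\Phi_{\rho(N)}\|_q^q<\infty$ for $q>p$;
\item[\rm(c)] $N\int_{\Phi>\rho(N)}\Phi\dd\mu=o(\rho(N))$ if $p>1$ or
$\rho(T)=T$.
\end{itemize}
\end{lem}

\begin{proof}
The first claim follows from regular variation. The function
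$\min(1,\log^+(e\Phi/y))$ has bounded norm $\|\cdot\|_\BL$, so Proposition
\ref{prop:equi} gives $\Pb(\Phi(x_k)>y)\le\mu(\Phi>y/e)+O(e^{-\delta k})$. Now
(a) follows from the Borel--Cantelli lemma and from $k\mu(\Phi>\rho(k))\ll1$.

Let $N_t$ be the least power of $2$ with $\rho(N_t)\ge t$. Condition
\eqref{sum} says that $N_\Phi$ is integrable. For $t\ge1$, comparison with
geometric series gives $\sum_NN\min(1,t/\rho(N))^q\ll N_t$. If $p>1$ it also
gives $\sum_{N<N_t}Nt/\rho(N)\ll N_t$. Put $t=\Phi$ and integrate to obtain (b)
and (c). For $\rho(T)=T$, (c) is clear.
\end{proof}

We pass to discrete time. For integer $T$ let
\[
\Sigma_T(\psi)=\sum_{0\le k<T}\big(\psi(x_k)-\mu(\psi)\big),\qquad
\sigma_1(\psi)^2=\sum_{k\in\Z}\Cov_\mu(\psi,\psi\circ g_k).
\]
If $\psi=\int_0^1\varphi\circ g_t\dd t$, then $\psi$ is H\"older on average and
$\psi=O(\Phi)$. Also
$S_T(\varphi)=\Sigma_{\lfloor T\rfloor}(\psi)+O(\Phi(x_{\lfloor T\rfloor}))$,
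and $\sigma_1(\psi)=\sigma(\varphi)$ when $\Phi\in L^2$. In view of Lemma
\ref{lem:gauge}(a), it suffices to prove Theorems \ref{thm:lil} and
\ref{thm:strong}(i),(ii) for $\Sigma_T(\psi)$ and $\sigma_1(\psi)$. We do this
for every $\psi$ that is H\"older on average and satisfies $|\psi|\le\Phi$.

We truncate by setting $\psi_y=\psi\min(1,y/\Phi)$. Then $|\psi_y|\le\Phi_y$
and $|\psi-\psi_y|\le\Phi-\Phi_y$. The factor $\min(1,y/\Phi)$ is Lipschitz
uniformly in $y$, so the $\psi_y$ satisfy \eqref{holder} uniformly.

To smooth, suppose that $h$ satisfies \eqref{holder} and $|h|\le\Psi$, where
$\|\Psi\|_\BL\le\sqrt L$ and $L\ge9$. Put
\[
h^+(x)=\sup_z\big(h(z)-L\dist(x,z)\big),\qquad h^-=-(-h)^+ .
\]
These functions are $L$-Lipschitz, $-\Psi\le h^-\le h\le h^+\le\Psi$, and
$h^+-h^-\le\osc_{3/\sqrt L}h$. Hence $\mu(h^+-h^-)\ll L^{-\gamma/2}$. When
$\Psi$ is tame, we take for $L$ a large power of $N$ and write
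$\widetilde h=h^+$. Applying Proposition \ref{prop:equi} to $h^+-h^-$, we find
that $\widetilde h$ is tame and
\begin{equation}\label{smooth}
|\widetilde h|\le\Psi,\qquad\|h-\widetilde h\|_2\le N^{-3},\qquad
\E\sum_{N\le k<2N}|h-\widetilde h|(x_k)\ll N^{-2}.
\end{equation}
Define
\[
M_N(h)=\max_{N\le T\le2N}|\Sigma_T(h)-\Sigma_N(h)| .
\]
By \eqref{smooth} and the Borel--Cantelli lemma, $M_N(h-\widetilde h)\to0$
almost surely. Together with Lemma \ref{lem:gauge}(a),(c), this shows that
under \eqref{sum}, for $\rho(N)\le y\le N^{O(1)}$,
\begin{equation}\label{replace}
M_N\big(\psi-\widetilde{\psi_y}\big)=o(\rho(N))\quad\text{almost surely.}
\end{equation}

\begin{lem}\label{lem:var}
If $\Phi\in L^2(\mu)$, then $|\Cov_\mu(\psi,\psi\circ g_t)|\ll e^{-\delta|t|}$.
The constants depend only on $\Phi$ and on the constants in \eqref{holder}.
Consequently $\sigma_1$ is a seminorm, and $\sigma_1(\psi-\psi_y)\to0$ as
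$y\to\infty$.
\end{lem}

\begin{proof}
Let $t$ be large and $y=e^{\vre t}$. Smooth $\psi_y$ with $L=y^C$, where $C$ is
so large that $\|\psi_y-\psi_y^+\|_2\ll1/y$. Decompose
\[
\psi=\psi_y^++(\psi_y-\psi_y^+)+(\psi-\psi_y).
\]
The covariance of the first piece with its translate is exponentially small by
Lemma \ref{lem:cov}, if $\vre$ is small. Terms containing the second piece are
$O(1/y)$ by Cauchy--Schwarz. The third piece is bounded by
$\Psi=\Phi\one_{\Phi>y}$, and $\|\Psi\|_1\ll1/y$. By \eqref{gap}, terms
containing it are
$\ll\mu(\Psi\cdot\Phi\circ g_{\pm t})+\|\Psi\|_1\ll e^{-\delta t}+1/y$.

It follows that
$\sigma_1(\psi)^2=\lim_\ell\ell^{-1}\Var_\mu\sum_{k<\ell}\psi\circ g_k$, so
$\sigma_1$ is a seminorm. The last claim follows by dominated convergence,
since the decay is uniform for the functions $\psi-\psi_y$.
\end{proof}

\begin{lem}\label{lem:max}
Let $f$ and $\Psi$ be tame, with $\Psi$ $K$-invariant and $|f|\le\Psi$. Let
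$\ell$ be the least power of $2$ with $\ell\ge w^4$.
\begin{itemize}
\item[\rm(a)] $\E M_N(f)^2\ll N\|\Psi\|_2^2+N\ell\|\Psi\|_1^2+1$.
\item[\rm(b)] Fix $v>0$. If $\Psi\le\sqrt N/\log^9N$ and
$\Var_\mu\sum_{k<\ell}f\circ g_k\le v\ell$, then
$\Pb\big(M_N(f)>5\sqrt{vN\log\log N}\big)\ll\log^{-2}N$.
\end{itemize}
\end{lem}

\begin{proof}
Form the blocks $Y_j$ for $f-\mu(f)$, and put $s=0$, $r=2$ in \eqref{cum}. Up to
negligible errors, the $Y_j$ with $j$ of a given parity are martingale
differences with conditional variance $\Var Y_1^*$.

For (a), apply Doob's inequality to the two martingales. Bound the square of
the largest incomplete block by
$\sum_j\big(\sum_{k\in I_j}(\Psi(x_k)+\mu(\Psi))\big)^2$. Then use \eqref{block}
with $s=2$.

For (b) we use Freedman's inequality \cite{Fr}. For a martingale with
increments bounded by $b$, the probability that it reaches absolute value $z$
with predictable variation at most $V$ is at most $2\exp(-z^2/(2V+2bz))$. Here
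$b\ll\sqrt N/\log N$, and we may take $V=vN/2+1$ outside an event of negligible
probability. Take $z=2\sqrt{vN\log\log N}$ for each parity. Incomplete blocks
contribute $O(b)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:strong}(ii) and \ref{thm:generic}]
Let $\rho$ have exponent $p\in(1,2)$, or let $\rho(T)=T$, and assume
\eqref{sum}. Apply Lemma \ref{lem:max}(a) to $f=\widetilde{\psi_y}$ and
$\Psi=\Phi_y$, where $y=\rho(N)$. By Lemma \ref{lem:gauge}(b) with $q=2$, the
series $\sum_N\rho(N)^{-2}\E M_N(f)^2$ converges. With \eqref{replace} this
gives $M_N(\psi)=o(\rho(N))$ almost surely. Since
$\sum_{N\le T}\rho(N)\ll\rho(T)$, we get $\Sigma_T(\psi)=o(\rho(T))$. This
proves Theorem \ref{thm:strong}(ii).

Now take $\rho(T)=T$. Apply the result to $\Phi$ itself and to a countable set
of Lipschitz functions that is dense in $C_c(X)$. Almost surely, the measures
$\nu_T=T^{-1}\int_0^T\delta_{x_t}\dd t$ converge weakly to $\mu$, and
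$\nu_T(\Phi)\to\mu(\Phi)$. Then $\nu_T(\Phi-\Phi_y)\to\mu(\Phi-\Phi_y)$, which is
small for large $y$. If $\varphi=O(\Phi)$ is almost everywhere continuous, then
$\varphi_y$ is bounded and almost everywhere continuous, so
$\nu_T(\varphi_y)\to\mu(\varphi_y)$. Letting $y\to\infty$ proves Theorem
\ref{thm:generic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}(iii)]
Fix $C>0$ and let $f_k=\min\big(1,\log^+(\Phi/(C\rho(k)))\big)$. These functions
are $K$-invariant, $\|f_k\|_\BL\ll1$, and $\sum_k\mu(f_k)=\infty$. The sum
$\sum_{k\le T}f_k(x_k)$ has mean $\sum_{k\le T}\mu(f_k)+O(1)$. By Lemma
\ref{lem:cov} and \eqref{gap}, its variance is $\ll\sum_{k\le T}\mu(f_k)+1$. By
Chebyshev's inequality and monotonicity it tends to infinity almost surely. As
$C$ is arbitrary,
\begin{equation}\label{jumps}
\limsup_{k\to\infty}\Phi(x_k)/\rho(k)=\infty\quad\text{almost surely.}
\end{equation}
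Finally, $S_{k+1}(\Phi)-S_k(\Phi)+\mu(\Phi)\gg\Phi(x_k)$, whereas
$W(k+1)-W(k)=O(\sqrt{\log k})$ almost surely.
\end{proof}

\section{Approximation by Brownian motion}\label{sec:brown}

Throughout this section $p>2$, \eqref{sum} holds, and $\sigma=\sigma_1(\psi)$.
We write $P\lesssim Q$ for $P\le N^{o(1)}Q$. Put $r=\lfloor p\rfloor$ and
$q=r+1$, so that $p<q<2p$. At scale $N$ let
\[
\rho=\rho(N),\qquad\Psi=\Phi_\rho,\qquad\fm=\rho^q/N=N^{q/p-1+o(1)} .
\]
Let $\ell$ be the largest power of $2$ not exceeding $\fm^{1/(2q^2)}$. Thus
$\ell=N^{\vre+o(1)}$ for a fixed $\vre\in(0,1/2)$. We form the blocks of
\S\ref{sec:cond} for
\[
f=\widetilde{\psi_\rho}-\mu(\widetilde{\psi_\rho})=O(\Psi).
\]

By Lemma \ref{lem:gauge}(a), $\|\Psi\|_s\lesssim1$ for $s\le p$, and
$\|\Psi\|_q^q\lesssim\fm$. Since $\fm^{2/q}\ge\ell^{4q}$, the bound \eqref{prod}
gives
\begin{equation}\label{mixed}
\E\prod_{i=1}^q\Psi(x_{k_i})\lesssim
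\begin{cases}\fm&\text{always},\\
\ell^{-4q}\fm&\text{if }\max k_i-\min k_i\ge w.\end{cases}
\end{equation}
In the same way, \eqref{block} and Lemma \ref{lem:gauge}(b) give
\begin{equation}\label{inblock}
\sum_N\rho^{-q}\sum_{j=1}^J\E\Big(\sum_{k\in I_j}\Psi(x_k)\Big)^q<\infty .
\end{equation}
Both estimates hold for the stationary process too.

Let $v=\Var Y_1^*+2\Cov(Y_1^*,Y_2^*)$. We claim that
\begin{equation}\label{v}
|\Cov(Y_1^*,Y_2^*)|\lesssim1,\qquad|v/\ell-\sigma^2|\lesssim N^{2/p-1}.
\end{equation}
By Lemmas \ref{lem:cov} and \ref{lem:var}, the correlations of $f$ and of $\psi$
at lags larger than $w$ are negligible. This gives the first bound, and shows
that $v/\ell$ is negligibly close to
$\sum_{|k|\le w}\Cov_\mu(f,f\circ g_k)$. Replacing $f$ by $\psi$ changes each
term by $\ll N^{-3}+\|\Phi\|_s\|\Phi\one_{\Phi>\rho}\|_{s/(s-1)}$, for any
$s\in(2,p)$. Taking $s$ close to $p$ shows that the change is
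$\lesssim\rho^{2-p}$, and \eqref{v} follows.

\begin{lem}\label{lem:model}
Suppose $\sigma>0$. Put $L=\ell^q$ and
$Z=\sum_{0\le k<\ell}(f\one_{\Phi>L})(g_kx)$, where $x\sim\mu$. For large $N$
there is a random vector $(V,V')$, on an extension of $(X,\mu)$, such that
$|V-Z|+|V'|\ll\sqrt\ell$ and, up to degree $r$,
\begin{equation}\label{model}
\log\E e^{sV+tV'}=\cK(s,t)-\tfrac12\kappa(s)-\tfrac12\kappa(t).
\end{equation}
In particular $V+V'$ has mean $0$ and variance $v$.
\end{lem}

\begin{proof}
Let $\Psi'=\Psi\one_{\Phi>L}$. As $L\le\rho$, we have $\Psi'\ge L$ on its
support, and so $\|\Psi'\|_{s/2}^2\le L^{-2}\|\Psi'\|_s^4$. For $2\le s\le r$,
\eqref{block} then gives $\E|Z|^s\ll\ell\|\Psi'\|_s^s+o(1)$. Since
$\|\Psi'\|_2\to0$ and $\|\Psi'\|_s\lesssim1$, we get $\E|Z|^s=o(\ell^{s/2})$
for $1\le s\le r$.

Subtract $\log\E e^{sZ}$ from the right side of \eqref{model}, and replace
$(s,t)$ by $(s,t)/\sqrt\ell$. By \eqref{v} and the last assertion of Lemma
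\ref{lem:cum}, the resulting series converges to $\sigma^2(s^2+t^2)/4$ as
$N\to\infty$. So the moments that it prescribes converge to those of a
nondegenerate Gaussian vector.

By Gauss--Hermite quadrature, these Gaussian moments of degree at most $r$ are
those of a measure with positive weights on a fixed $(r+1)\times(r+1)$ grid.
The linear map from weights on the grid to moments of degree at most $r$ is
onto. Hence all nearby moments are realized by probability measures on the
same grid. This gives a vector $(V^0,V')=O(\sqrt\ell)$ with the required
cumulants. Take it independent of $x$, and put $V=Z+V^0$.
\end{proof}

Let $(V_j,V_j')$, $1\le j\le J$, be independent copies of $(V,V')$,
independent of $\vartheta$. The model for $Y=(Y_1,\dots,Y_J)$ is the vector
$Y'$ given by
\[
Y_1'=V_1,\qquad Y_j'=V_{j-1}'+V_j\quad(j\ge2).
\]

\begin{lem}\label{lem:swap}
Suppose $\sigma>0$, and let $\eta\lesssim\ell^{1/(2q)}/\rho$. Let $F$ be an
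$\cH_0$-measurable random function on $\R^J$ whose partial derivatives of each
order $i\le q$ are $O(\eta^i)$. Then
$|\E F(Y)-\E F(Y')|\lesssim\ell^{-1/2}$.
\end{lem}

\begin{proof}
Let $\E_V$ denote integration over $(V,V')$ alone. Put
$F_J(y_1,\dots,y_{J+1})=F(y_1,\dots,y_J)$ and, recursively,
\[
F_{j-1}(y_1,\dots,y_j)=\E_VF_j(y_1,\dots,y_{j-1},y_j+V,V').
\]
These functions inherit the derivative bounds of $F$. Define random
polynomials $H_j(t)=\sum_{i=0}^rh_{j,i}t^i$ by truncating
$\E[e^{tY_{j+1}}\mid\cH_j]\,e^{-\kappa(t)/2}$. Then $h_{j,0}=1$. Since
$\E|Y_1^*|^r\lesssim\ell^r$,
\begin{equation}\label{h}
|h_{j,i}|\lesssim\E[(\ell+|Y_{j+1}|)^i\mid\cH_j],\qquad\E|h_{j,i}|\lesssim\ell^i .
\end{equation}
From \eqref{cum} and \eqref{model} we get the key identity
\begin{equation}\label{key}
\E[e^{sY_j}H_j(t)\mid\cH_{j-1}]\equiv H_{j-1}(s)\,\E_Ve^{sV+tV'}.
\end{equation}
Let $\partial_{j+1}$ be differentiation in the last variable of $F_j$, and set
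\[
\Theta_j=\E\big[(H_j(\partial_{j+1})F_j)(Y_1,\dots,Y_j,0)\big].
\]
Then $\Theta_J=\E F(Y)$, and by \eqref{h},
$|\Theta_0-\E F(Y')|\lesssim\eta\ell\lesssim\ell^{-1/2}$. As
$J\eta^q\fm\lesssim\ell^{-1/2}$, it is enough to prove
\begin{equation}\label{step}
|\Theta_j-\Theta_{j-1}|\lesssim\eta^q\fm\qquad(1\le j\le J).
\end{equation}
We may assume $\eta\ge1/\rho$, so that negligible terms are absorbed here.

The function $F^\circ(y,z)=F_j(Y_1,\dots,Y_{j-1},y,z)$ is
$\cH_{j-1}$-measurable, and
\[
\Theta_j=\E\big[(H_j(\partial_z)F^\circ)(Y_j,0)\big],\qquad
\Theta_{j-1}=\E\,\E_V\big[(H_{j-1}(\partial_y)F^\circ)(V,V')\big].
\]
Write $F^\circ=P+R$, where $P$ is the Taylor polynomial of degree $r$ at the
origin. By \eqref{key}, the contributions of $P$ to the two expressions differ
negligibly. The derivatives of $R$ of order $i\le q$ are
$O(\eta^q(|y|+|z|)^{q-i})$. We treat the contributions of $R$ in three steps.

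\smallskip
\emph{Step 1: the terms containing $h_{j,i}$ or $h_{j-1,i}$ with $i\ge1$.} Here
$q-i\le r\le p$. In $\Theta_{j-1}$ such a term is
$\ll\eta^q\,\E|h_{j-1,i}|\,\E_V(|V|+|V'|)^{q-i}\lesssim\eta^q\ell^q$. In
$\Theta_j$, by \eqref{h}, it is
\[
\lesssim\eta^q\big(\ell^q+\E|Y_{j+1}|^i|Y_j|^{q-i}\big).
\]
Expand the last product. Each tuple of times that occurs meets both $I_j$ and
$I_{j+1}$, so only $O(w^q)$ of them have diameter less than $w$. By
\eqref{mixed} the expectation is $\lesssim\fm$. Since $\ell^q\le\fm$, all
these terms are $\lesssim\eta^q\fm$.

\smallskip
\emph{Step 2: the model against a stationary block.} Realize $Y_1^*$ as
$\sum_{0\le k<\ell}f(g_kx)$, with the same $x$ as in Lemma \ref{lem:model}.
Then $|V-Y_1^*|+|V'|\ll\ell L$. Therefore
\[
\E_V|R(V,V')-R(Y_1^*,0)|\ll\eta^q\ell L\,\E_V(|Y_1^*|+\ell L)^r
\lesssim\eta^q(\ell L)^q\le\eta^q\fm .
\]

\smallskip
\emph{Step 3: a stationary block against $Y_j$.} Write $R(y)=R(y,0)$. Given
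numbers $z_0,\dots,z_{\ell-1}$, put $z_k=0$ for $k\ge\ell$ and
\[
\Delta_k=R(z_k+\dots+z_{k+w})-R(z_{k+1}+\dots+z_{k+w}).
\]
Telescope $R(\sum z_k)$ as the sum of the differences
$R(\sum_{i\ge k}z_i)-R(\sum_{i>k}z_i)$. Each of them differs from $\Delta_k$ by
a second difference of $R$. Hence
\[
R\Big(\sum_kz_k\Big)=\sum_{k<\ell}\Delta_k
+O\Big(\eta^q\sum_{k'>k+w}|z_k||z_{k'}|\Big(\sum_i|z_i|\Big)^{q-2}\Big).
\]
Apply this to the summands of $Y_j$ and to those of $Y_1^*$. In both cases
\eqref{mixed} shows that the error has expectation $\lesssim\eta^q\fm$, and
that $\sum_{k<w^2}\E|\Delta_k|\lesssim\eta^q\fm$.

For $k\ge w^2$, $\Delta_k$ is a function of $x_{\min I_j+k}$ of norm
$N^{O(1)}e^{O(w)}$. This function is chosen $\cH_{j-1}$-measurably, and is
evaluated at least $w^2-w$ units after the time of $\cH_{j-1}$. Because of the
supremum in \eqref{future}, $\E[\Delta_k\mid\cH_{j-1}]$ is negligibly close to
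the stationary mean of the same function. Thus
$|\E R(Y_j)-\E\,\E_VR(Y_1^*)|\lesssim\eta^q\fm$, which completes the proof of
\eqref{step}.
\end{proof}

Next we smooth the partial sums. Recall that $J$ is a power of $2$. Attach
independent standard Gaussian variables $\zeta_I$ to the dyadic subintervals
$I$ of $\{1,\dots,J\}$, independently of everything else. Put
$\tau=\rho\,\ell^{-1/(2q)}$, and for $y\in\R^J$ let
\[
\xi(y)=\Big(\sum_{i\le j}y_i+\tau\sum_{I\ni j}\zeta_I\Big)_{1\le j\le J}.
\]
Each $j$ lies in $1+\log_2J$ dyadic intervals. So outside an event of
negligible probability, all the noise terms are at most
$\tau\log^2N=o(\rho)$.

\begin{lem}\label{lem:tv}
Suppose $\sigma>0$. The expected total variation distance between the law of
$\xi(Y)$ conditional on $\cH_0$ and the law of $\xi(Y')$ is
$\lesssim\ell^{-1/2}$.
\end{lem}

\begin{proof}
Let $h$ be an $\cH_0$-measurable random Borel function on $\R^J$ with
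$|h|\le1$, and let $F(y)=\E_\zeta h(\xi(y))$. The set $\{i,\dots,J\}$ is a
disjoint union of at most $1+\log_2J$ dyadic intervals. Let $e_i$ be the
indicator vector of this family of intervals. Then $\xi(y)$ is a fixed linear
function of $\zeta+\tau^{-1}\sum_iy_ie_i$. Differentiating the Gaussian density
gives
\[
|\partial_{i_1}\cdots\partial_{i_s}F|\le\sqrt{s!}\,\prod_{k=1}^s
\frac{\|e_{i_k}\|}{\tau},
\]
with Euclidean norms on the right. So Lemma \ref{lem:swap} applies with
$\eta=\tau^{-1}\sqrt{1+\log_2J}$. Take the supremum over $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}(i)]
By \eqref{inblock} and Lemma \ref{lem:gauge}(a), almost surely
$\max_j\sum_{k\in I_j}\Phi(x_k)=o(\rho)$. The oscillation of a Brownian motion
on each block is $O(\sqrt{\ell\log N})=o(\rho)$. In view of \eqref{replace} and
$\sum_{N\le T}\rho(N)\ll\rho(T)$, it suffices to find $W$ such that almost
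surely
\begin{equation}\label{goal}
\max_{j\le J}\Big|\sum_{i\le j}Y_i-\sigma\big(W(N+j\ell)-W(N)\big)\Big|=o(\rho).
\end{equation}

Suppose first that $\sigma>0$. We use Sakhanenko's theorem \cite{Sa}:
independent centered variables $\theta_i$ can be coupled with independent
centered Gaussian variables $\gamma_i$ of the same variances so that
\[
\E\max_j\Big|\sum_{i\le j}(\theta_i-\gamma_i)\Big|^q\le C_q\sum_i\E|\theta_i|^q .
\]
Apply it to $\theta_i=V_i+V_i'$. By the stationary form of \eqref{inblock}, the
series $\sum_NJ\rho^{-q}\E|V+V'|^q$ converges. Moreover
$\sum_{i\le j}Y_i'=\sum_{i\le j}\theta_i-V_j'$ and $V_j'=O(\sqrt\ell)$. Thus for
each $N$ we have a joint law of $\xi(Y')$ and a Brownian path $W_N$ on $[0,N]$
such that, for each $\vre>0$,
\begin{equation}\label{sakh}
\sum_N\Pb\Big(\max_{j\le J}\big|\xi(Y')_j-\sqrt{v/\ell}\;W_N(j\ell)\big|
>\vre\rho\Big)<\infty .
\end{equation}
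By \eqref{v}, $|\sqrt{v/\ell}-\sigma|\sqrt N\log N\lesssim N^{2/p-1/2}$, and
$2/p-1/2<1/p$. So \eqref{sakh} remains true with $\sigma$ in place of
$\sqrt{v/\ell}$.

We now glue the scales, using fresh independent randomness at each one. On
each atom of $\cH_0$, couple $\xi(Y)$ maximally with a vector $\xi'$ having the
law of $\xi(Y')$. Then draw $W_N$ from its conditional law given $\xi'$. By
Lemma \ref{lem:tv}, $\sum_N\Pb(\xi(Y)\ne\xi')<\infty$.

The block sums of all earlier scales are $\cH_0$-measurable. So everything
constructed at earlier scales is a function of $\cH_0$ and of the earlier
auxiliary randomness. Given these data, $(\xi',W_N)$ has a fixed law. Hence the
paths $W_N$ are independent. Concatenating them gives a Brownian motion with
$W(N+t)-W(N)=W_N(t)$. Now \eqref{goal} follows from \eqref{sakh}, the bound on
the noise, and the Borel--Cantelli lemma.

\smallskip
Suppose now that $\sigma=0$. Keep $\ell$, but define $f$ using
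$\widetilde{\psi_y}$, where $y$ is so large a power of $N$ that
$\|\psi-\psi_y\|_2\le N^{-3}$. This is allowed by \eqref{replace}. The proof of
\eqref{v} now gives $|v|\ll\ell wN^{-3}$.

Put $Z_j=\E[Y_{j+1}\mid\cH_j]$. By \eqref{future}, only the first $2w$ summands
of $Y_{j+1}$ contribute more than negligibly. Hence $\E|Z_j|^s\lesssim1$ for
$s<p$. By \eqref{cum}, the variables $D_j=Y_j+Z_j-Z_{j-1}$ are martingale
differences up to negligible errors. Up to such errors, Lemma \ref{lem:cov}
gives
\[
\E D_j^2=\E(Y_j+Z_j)^2-\E Z_{j-1}^2=v+\E Z_j^2-\E Z_{j-1}^2 .
\]
So $\sum_{j\le J}\E D_j^2\lesssim1$, and Doob's inequality shows that
$\max_j|\sum_{i\le j}D_i|=o(\rho)$ almost surely. Finally,
$\Pb(\max_j|Z_j|>\vre\rho)\lesssim N\ell^{-1}\rho^{-s}$. For $s$ close to $p$
this is at most a negative power of $N$. This proves \eqref{goal}.
\end{proof}

\section{The law of the iterated logarithm}\label{sec:lil}

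Here $\Phi\in L^2(\mu)$, so \eqref{sum} holds for $\rho(T)=\sqrt T$. We first
prove an upper bound, by the classical device of truncating at two levels.

\begin{lem}\label{lem:upper}
There is an absolute constant $C$ such that almost surely
$\limsup_T|\Sigma_T(\psi)|/\sqrt{T\log\log T}\le C\sigma_1(\psi)$.
\end{lem}

\begin{proof}
At scale $N$ put $z=\sqrt N$ and $y=\sqrt N/\log^9N$, and let $\ell$ be as in
Lemma \ref{lem:max}. Write $\psi=\psi_y+(\psi_z-\psi_y)+(\psi-\psi_z)$. By
\eqref{smooth} we may replace the first two pieces by their smoothings. By
Lemma \ref{lem:gauge}(a),(c), $M_N(\psi-\psi_z)=o(\sqrt N)$ almost surely.

The function $\psi-\psi_y$ is bounded by $\Psi=\Phi\one_{\Phi>y}$, where
$\|\Psi\|_2\to0$ and $\|\Psi\|_1\ll1/y$. By \eqref{block}, its stationary sum
over a block has variance $o(\ell)$. Hence Lemma \ref{lem:max}(b) applies to
$\widetilde{\psi_y}$ with any fixed $v>\sigma_1(\psi)^2$. The Borel--Cantelli
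lemma gives, almost surely,
\[
\limsup_N\frac{M_N(\psi_y)}{\sqrt{N\log\log N}}\le5\sigma_1(\psi).
\]

The middle piece is bounded by $\Psi_N=\Phi_z-\Phi_y$, and
$\|\Psi_N\|_1\ll1/y$. By Lemma \ref{lem:max}(a), it contributes
$o(\sqrt{N\log\log N})$ almost surely provided that
\begin{equation}\label{mid}
\sum_N\frac{\|\Psi_N\|_2^2}{\log\log N}<\infty .
\end{equation}
Consider a point where $\Phi=t$. There $\Psi_N\le\min(t,\sqrt N)$, and
$\Psi_N=0$ unless $\sqrt N<t\log^9N$. The scales $N\le t^2$ contribute $O(t^2)$
to $\sum_N\Psi_N^2/\log\log N$. There are $O(\log\log(t+16))$ other scales that
contribute, and each gives $O(t^2/\log\log(t+16))$. So the sum is $O(\Phi^2)$
pointwise, and \eqref{mid} holds. Summing over $N\le T$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lil}]
The integral defining $\sigma(\varphi)$ converges by Lemma \ref{lem:var}. Fix an
integer $y$. The bounded function $\psi_y$ satisfies the discrete form of
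Theorem \ref{thm:strong}(i), with a constant height and $\rho(T)=T^{1/3}$. By
the law of the iterated logarithm for Brownian motion, almost surely
\[
\limsup_{T\to\infty}\frac{\pm\Sigma_T(\psi_y)}{\sqrt{2T\log\log T}}=\sigma_1(\psi_y).
\]
By Lemma \ref{lem:upper}, the corresponding upper limit for $\psi$ differs from
this by at most $C\sigma_1(\psi-\psi_y)$. Let $y\to\infty$ and use Lemma
\ref{lem:var}.
\end{proof}

\section{Counting lattice points}\label{sec:count}

For a bounded Borel function $f$ on $\R^d$ with bounded support, let
$\widehat f(x)=\sum_{\bv\in x\smallsetminus\{0\}}f(\bv)$ be its Siegel transform.
Then $\mu(\widehat f\,)=\int f$ by Siegel's formula, and $\widehat f=O(\alpha)$
by \cite[Lemma 5.1]{KSW}. For $d\ge3$ and two such functions, Rogers' formula
\cite{Ro} reads
\begin{equation}\label{rogers}
\Cov_\mu(\widehat f,\widehat h)=\frac1{\zeta(d)}\sum_{i,j\ge1}
\int_{\R^d}f(i\bv)\big(h(j\bv)+h(-j\bv)\big)\dd\bv .
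\end{equation}

\begin{lem}\label{lem:siegel}
The Siegel transform of $f=\one_{E_1}$ is H\"older on average.
\end{lem}

\begin{proof}
The oscillation $\osc_\eta\widehat f$ is bounded by the Siegel transform of the
indicator of an $O(\eta)$-neighborhood of $\partial E_1$. By Siegel's formula
it is enough to show that this neighborhood has volume $O(\eta^{\gamma'})$ for
some $\gamma'>0$.

The inequalities involving $\|\bx\|_\ba$ and $\|\by\|_\bb$ contribute finitely
many Lipschitz graphs to the boundary. The region $\|\bx\|\le\eta^\vre$
contributes volume $O(\eta^\vre)$. Outside it, $\pi_\ba$ has local Lipschitz
constant $O(\eta^{-1/2})$, if $\vre$ is small. So the remaining points that
matter for $A$ project to within $O(\eta^{1/2})$ of $\partial A$. In the
coordinates $\bx=(e^{a_it}\omega_i)_i$, $\omega\in\mathbb S^{m-1}$, Lebesgue
measure is comparable to $e^t\dd t\dd\omega$. Hence these points have volume
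$O(\eta^{\gamma/2})$. The set $B$ is treated in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
The set $E$ is $g_t$-invariant, and $E_1$ is a fundamental domain for the
action of $\{g_k:k\in\Z\}$ on it. Also $|E_T|=T|E_1|$. With $f=\one_{E_1}$, for
integer $T$ we therefore have
\[
\cN(T)-|E_T|=\Sigma_T(\widehat f\,).
\]
Between $k$ and $k+1$ the count changes by $\widehat f(x_k)=O(\alpha(x_k))$. By
\eqref{tail}, $\alpha\in L^2(\mu)$, and \eqref{sum} holds for $\alpha$ exactly
when $\sum_k\rho(k)^{-d}<\infty$. So both asymptotic statements follow from
Lemmas \ref{lem:siegel} and \ref{lem:gauge}(a) and the discrete forms of
Theorems \ref{thm:lil} and \ref{thm:strong}(i), with
$\sigma=\sigma_1(\widehat f\,)$.

Since $\sum_kf\circ g_k=\one_E$, formula \eqref{rogers} gives
\[
\sigma^2=\frac1{\zeta(d)}\sum_{i,j\ge1}
\big(|i^{-1}E_1\cap j^{-1}E|+|i^{-1}E_1\cap(-j^{-1}E)|\big)
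\ge\frac{|E_1|}{\zeta(d)}>0 .
\]

Now let $A$ and $B$ be the full spheres. Then $|E_1|=2^dc$, $E=-E$, and
$i^{-1}E\cap j^{-1}E=\max(i,j)^{-1}E$. The set $i^{-1}E_1\cap j^{-1}E$ is a
fundamental domain for this invariant set, so its volume is
$\max(i,j)^{-d}|E_1|$. The formula for $\sigma^2$ follows from
$\sum_{i,j}\max(i,j)^{-d}=2\zeta(d-1)-\zeta(d)$.

Finally suppose that $\sum_k\rho(k)^{-d}=\infty$. By \eqref{tail}, condition
\eqref{sum} fails for the height $\max(1,\lambda_1^{-1})$. By \eqref{jumps},
almost surely there is a sequence of times $k$ along which
$\lambda:=\lambda_1(x_k)=o(1/\rho(k))$. Choose $\bv\in u(\vartheta)\Lambda$ with
$\|g_k\bv\|=\lambda$, and fix a small $\beta>0$ depending on $c$. The multiples
$i\bv=(\bx,\by)$ with $\beta/(2\lambda)\le i\le\beta/\lambda$ satisfy
\[
\|\bx\|_\ba\le1,\qquad\|\by\|_\bb\le e^k,\qquad\|\bx\|_\ba\|\by\|_\bb<c,
\]
and their values of $\|\by\|_\bb$ agree within a bounded factor. Their number
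tends to infinity and $u(\vartheta)\Lambda$ is discrete, so these values tend
to infinity. Also $\bx\ne0$, since for almost every $\vartheta$ no vector of
$u(\vartheta)\Lambda$ has $\bx=0$ and $\by\ne0$.

Thus $\cN$ increases by $\gg1/\lambda$ on an interval $[T,T+O(1)]$, where
$T\le k$ and $T\to\infty$. On that interval $|E_T|+\sigma W(T)$ changes by
$O(\sqrt{\log T})$, and $\rho$ is $o(1/\lambda)$. This excludes an
approximation with error $O(\rho(T))$.
\end{proof}

The last argument also works for $d=2$ and $\rho(T)=\sqrt{T\log(eT)}$. It shows
that the error in the full count is then almost surely not
$O(\sqrt{T\log T})$. So the hypothesis $d\ge3$ in Theorem \ref{thm:count} is
necessary.

\end{document}
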